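\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\divi}{div}

\title[Complete varieties with the homotopy type of a sphere]
{Complete algebraic varieties with the homotopy type of a sphere}
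\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F45, 14F35, 14M27, 55P15}
\keywords{complete varieties, non-normal varieties, homotopy type, Betti numbers}

\begin{document}

\begin{abstract}
We prove that the one-point compactification of an affine variety fibred in
affine spaces has the homotopy type of an irreducible complete complex variety.
In particular, so does the sphere $S^{2n}$ for every $n\geq 1$.

We then determine all possible Betti numbers of irreducible complete varieties
and of irreducible projective varieties, and we show that irreducible complete
varieties realise every connected finite homotopy type in any given range of
degrees.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hyperplane sections force a projective variety of dimension $n$ to have homology
in every even degree up to $2n$. A complete variety still contains subvarieties
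of all dimensions, but it is not clear how much topology they impose on it. This
is one aspect of the realisation problem: which Betti numbers, and which homotopy
types, occur for irreducible complete complex varieties?

For the fundamental group the question goes back to Toledo and the answer is
known. Simpson \cite{simpson} realised every finitely presented group by an
irreducible projective variety, and Kapovich \cite{kapovich}, building on
\cite{kk}, did so with a surface having only normal crossings and pinch points.
Less is known in higher degrees. Singular varieties with the least homology that
projectivity allows, that of $\IP^n$, were constructed by Brenton \cite{brenton}
and by Barthel and Dimca \cite{bd}. In the non-projective case one knows normal
complete varieties with trivial Picard group \cite{eikelberg, schroeer}, but a
normal variety always has $b_{2n-2}>0$ (Proposition \ref{prop: normal}). We show
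that without normality all the intermediate homology can disappear.

\begin{theoA}
For every $n\geq 1$ there is an irreducible complete complex variety $\Sigma_n$
of dimension $n$ which is homotopy equivalent to $S^{2n}$. Its normalisation is
$(\IP^1)^n$.
\end{theoA}

The $\Sigma_n$ are schemes, not just algebraic spaces. Theorem A is the case
$V=\IA^n$ of a statement about one-point compactifications of affine varieties
$V$ (Proposition \ref{prop: main}). Other choices of $V$ give complete varieties
homotopy equivalent to any connected sum of copies of $S^3\times S^3$, and to
Kervaire's $10$-manifold, which does not have the homotopy type of a closed
smooth manifold. For the realisation problem we obtain the following answer.

\begin{theoB}\leavevmode
\begin{enumerate}
\item Let $n\geq1$ and let $b_0,\dots,b_{2n}$ be non-negative integers. They are
the Betti numbers of an irreducible complete variety of dimension $n$ if and only
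if $b_0=b_{2n}=1$. The variety can be chosen projective if and only if, in
addition, $b_{2k}\geq 1$ for $0<k<n$.
\item For every connected finite complex $K$ and every $r\geq 1$ there are an
irreducible complete variety $X$ and a map $K\to X$ inducing isomorphisms on
$\pi_i$ for all $i\leq r$.
\end{enumerate}
\end{theoB}

Thus the inequalities between Betti numbers found by Bj\"orner and Ekedahl
\cite{be} for projective varieties paved by affine spaces have no counterpart in
general. Part (ii) fails for projective varieties as soon as $r\geq 3$, for
instance with $K=S^3$. We are not aware of an earlier complete variety of
dimension at least two with the homology of a sphere, or of an earlier answer to
the question in (i). Two problems remain: we do not classify the torsion that
can occur in a fixed dimension, and in (ii) we make no attempt to minimise the
dimension of $X$.

The construction combines two old ideas. One is James' reduced product
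\cite{james} of $S^2=\IP^1$, which has one cell in each even dimension. The other
is the folklore way of destroying projectivity by identifying curves of different
degrees, such as a line and a conic in the plane. In Section
\ref{section: completions} we add to James' relations a single further one, which
makes the closure of each intermediate cell rationally equivalent to twice itself.
We then use the resulting varieties as boundaries of completions of affine
varieties. Theorems A and B are deduced in Section \ref{section: realisation}.

\section{Complete varieties and pinching}\label{section: pinching}

This section fixes the notation and collects the tools we need. A \emph{variety}
is a reduced separated scheme of finite type over $\IC$, possibly reducible.
Topological notions refer to the classical topology. A complete variety is a
compact semialgebraic space, so it can be triangulated compatibly with finitely
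many closed semialgebraic subsets \cite{lojasiewicz, robson}. For a locally
compact space $V$ we denote by $V^+$ its one-point compactification. For a
variety $V$ the Borel--Moore homology is $H_i^{\BM}(V)=\widetilde H_i(V^+)$.

\subsection{Ferrand's theorem}
A variety satisfies (AF) if every finite set of points is contained in an affine
open subset. Quasi-projective varieties satisfy (AF), and the condition passes to
products and to closed subvarieties.

\begin{theo}[{\cite[Thm.~5.4, Prop.~5.6]{ferrand}}]\label{thm: ferrand}
Let $Y$ and $W$ be varieties satisfying \textup{(AF)}, let $A\subset Y$ be a
closed subvariety and let $g\colon A\to W$ be a finite surjective morphism. Then
there is a pushout diagram
\begin{equation}\label{diagr: pushout}
\begin{tikzcd}
A\rar[hookrightarrow]\dar[swap]{g} & Y\dar{\pi}\\
W\rar[hookrightarrow] & X
\end{tikzcd}
\end{equation}
in which $X$ is a variety satisfying \textup{(AF)}, the map $W\to X$ is a closed
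embedding, and $\pi$ is finite and surjective and restricts to an isomorphism
$Y\setminus A\to X\setminus W$.
\end{theo}

We write $X=Y\cup_gW$. Since $\pi$ is finite and surjective, $X$ is irreducible,
complete or affine whenever $Y$ is.

\subsection{The topology of a pushout}
Comparing the long exact sequences of the pairs $(Y,A)$ and $(X,W)$ gives a
Mayer--Vietoris sequence
\begin{equation}\label{eq: MV}
\cdots\to H_i^{\BM}(A)\to H_i^{\BM}(Y)\oplus H_i^{\BM}(W)\to H_i^{\BM}(X)
\to H_{i-1}^{\BM}(A)\to\cdots.
\end{equation}
In the complete case one can say more.

\begin{prop}[{\cite[Prop.~3.1]{fpr}}]\label{prop: cylinder}
If $Y$ in \eqref{diagr: pushout} is complete, then the natural map from the double
mapping cylinder of $W\leftarrow A\to Y$ to $X$ is a homotopy equivalence.
\end{prop}

We will also need to recognise certain compact sets as contractible.

\begin{lem}\label{lem: cell}
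Let $m\geq 3$ and let $(C,S)$ be a compact triangulable pair such that $S$ is
homotopy equivalent to $S^{m-1}$ and $C\setminus S$ is homeomorphic to $\IR^m$.
If the boundary map $H_m(C,S;\IZ)\to H_{m-1}(S,\IZ)$ is an isomorphism, then $C$
is contractible.
\end{lem}

\begin{proof}
We have $C/S=S^m$, so $C$ is acyclic by the long exact sequence of the pair. By
the theorems of Hurewicz and Whitehead it is enough to show that $C$ is simply
connected.

For $t\geq 1$ let $N_t\subset C$ be the complement of the closed ball of radius
$t$ in $\IR^m$. The $N_t$ form a basis of neighbourhoods of $S$, and a radial
deformation with compact support in $\IR^m$ shows that $N_t\subset N_1$ is a
homotopy equivalence. Choose a neighbourhood $N\subset N_1$ of $S$ that
deformation retracts to $S$, and then $t$ with $N_t\subset N$. The equivalence
$N_t\to N_1$ factors through the simply connected space $N$, so $N_1$ is simply
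connected. Now $C$ is the union of $N_1$ and the open ball of radius $2$, and
their intersection is connected. We conclude by Seifert--van Kampen.
\end{proof}

\section{Completing affine varieties}\label{section: completions}

An affine variety of dimension at least two cannot be completed by adding a
point. Our aim here is to find, for a suitable class of affine varieties, a
complete variety that has the same homotopy type as the one-point
compactification.

\subsection{The boundary}
Let $P=\IP^1=\IA^1\cup\{\infty\}$. For $n\geq 2$ we consider in
$P^n=(\IP^1)^n$ the divisors
\[
F_0=\{x_1=0\},\qquad F_i=\{x_i=\infty\}\quad(1\leq i\leq n),\qquad
D_n=F_0\cup F_1\cup\dots\cup F_n.
\]
It is helpful to think of a point of $P^n$ as a word of length $n$. We impose two
rules for shortening words: the letter $\infty$ may be deleted, and an initial
pair of letters $0,x$ may be replaced by $x^{-2}$. The first rule alone defines
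James' reduced product.

\begin{prop}\label{prop: sigma}
There are irreducible complete varieties
$\Sigma_0\subset\Sigma_1\subset\Sigma_2\subset\cdots$ satisfying \textup{(AF)}
and finite birational morphisms $q_n\colon P^n\to\Sigma_n$ such that
\begin{align}
q_n(x_1,\dots,x_{i-1},\infty,x_{i+1},\dots,x_n)
 &=q_{n-1}(x_1,\dots,x_{i-1},x_{i+1},\dots,x_n), \label{eq: delete}\\
q_n(0,x_2,x_3,\dots,x_n)&=q_{n-1}(x_2^{-2},x_3,\dots,x_n), \label{eq: square}
\end{align}
where \eqref{eq: delete} holds for $1\leq i\leq n$ and \eqref{eq: square} holds
for $n\geq2$.
\end{prop}

\begin{proof}
Put $\Sigma_1=P$, $q_1=\mathrm{id}$ and $\Sigma_0=\{\infty\}$. Let $n\geq2$ and
assume that the construction has been carried out up to $n-1$. The right-hand
sides of \eqref{eq: delete} and \eqref{eq: square} define finite surjective
morphisms $F_i\to\Sigma_{n-1}$ for $0\leq i\leq n$. We check that they agree on
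the pairwise intersections.
\begin{itemize}
\item On $F_i\cap F_j$ with $1\leq i<j$, relation \eqref{eq: delete} for $n-1$
shows that both are obtained by deleting $x_i$ and $x_j$ and applying $q_{n-2}$.
\item The intersection $F_0\cap F_1$ is empty.
\item On $F_0\cap F_2$ both are equal to $q_{n-1}(0,x_3,\dots,x_n)$, because
$\infty^{-2}=0$.
\item On $F_0\cap F_j$ with $j\geq 3$ we have $n-1\geq 2$, so both relations are
available for $n-1$. They show that the two maps are obtained by deleting $x_j$
from $(x_2^{-2},x_3,\dots,x_n)$ and applying $q_{n-2}$.
\end{itemize}
The divisor $D_n$ has simple normal crossings, so $\mathcal O_{D_n}$ is the kernel
of $\bigoplus_i\mathcal O_{F_i}\to\bigoplus_{i<j}\mathcal O_{F_i\cap F_j}$. Hence
the maps glue to a finite surjective morphism
\[ g_n\colon D_n\to\Sigma_{n-1}.\]
We define $\Sigma_n=P^n\cup_{g_n}\Sigma_{n-1}$ by Theorem \ref{thm: ferrand} and
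let $q_n$ be the quotient map.
\end{proof}

Since $q_{n-1}$ is birational, $g_n$ has degree $2$ on $F_0$ and degree $1$ on the
other components. In terms of cycles,
\begin{equation}\label{eq: degrees}
g_{n*}[F_0]=2[\Sigma_{n-1}],\qquad g_{n*}[F_1]=[\Sigma_{n-1}].
\end{equation}

\begin{exam}
For $n=2$ the curve $D_2$ is a chain $F_0,F_2,F_1$ of three lines in
$\IP^1\times\IP^1$, and all three are wrapped around $\Sigma_1=\IP^1$. By
Proposition \ref{prop: cylinder} the surface $\Sigma_2$ is simply connected. The
map $H_2(D_2)\to H_2(P^2)\oplus H_2(\Sigma_1)$ sends $F_0,F_1,F_2$ to
$(1,0,2)$, $(1,0,1)$, $(0,1,1)$, so it is an isomorphism $\IZ^3\to\IZ^3$. By
\eqref{eq: MV} we get $H_2(\Sigma_2,\IZ)=H_3(\Sigma_2,\IZ)=0$, and
$\Sigma_2\simeq S^4$.
\end{exam}

\subsection{The construction}\label{ssec: construction}

\begin{defin}\label{defin: fibred}
An irreducible affine variety $V$ of dimension $n\geq2$ is \emph{fibred in affine
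spaces} if there are a regular function $u\colon V\to\IA^1$ and a non-empty
Zariski open set $T\subset\IA^1$ such that $u^{-1}(T)\cong T\times\IA^{n-1}$ over
$T$.
\end{defin}

Nothing is required of the remaining fibres, and $V$ need not be normal. We fix
such $V$, $u$ and $T$. After adding a constant to $u$ we may assume $0\in T$, and
we put $B=u^{-1}(0)\cong\IA^{n-1}$.

\begin{lem}\label{lem: noether}
There is a finite morphism $f\colon V\to\IA^n$ that maps $B$ isomorphically onto
the hyperplane $\{x_1=0\}$.
\end{lem}

\begin{proof}
Lift the coordinates of $B$ to functions $f_2,\dots,f_n$ on $V$ and complete them
to a system of generators $f_2,\dots,f_n,h_1,\dots,h_s$ of $\IC[V]$. Subtracting
from each $h_j$ a polynomial in the $f_i$, we may assume that the $h_j$ vanish on
$B$. We have $s\geq1$ because $\dim V=n$.

Suppose $s\geq 2$. Then these $n-1+s$ functions are algebraically dependent. As in
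Nagata's proof of Noether normalisation, there are positive integers $a_i,c_j$
such that $h_s$ is integral over the subring generated by the $f_i-h_s^{a_i}$ and
the $h_j-h_s^{c_j}$, $j<s$. Hence $\IC[V]$ is finite over this subring. The new
functions have the same restrictions to $B$ as the old ones, so we can repeat the
step until $s=1$. Then $f=(h_1,f_2,\dots,f_n)$ is as required.
\end{proof}

By Zariski's main theorem, $f$ extends to a finite morphism
$\psi\colon\bar V\to P^n$, where $\bar V$ is an irreducible projective variety
containing $V$ as an open subset. The inclusion $V\subset\psi^{-1}(\IA^n)$ is
finite and dense, so it is an equality. The closed subvariety
\[ A=(\bar V\setminus V)\cup B \]
therefore satisfies $\psi(A)=D_n$, and $g=g_n\circ\psi|_A\colon A\to\Sigma_{n-1}$
is finite and surjective. We set
\begin{equation}\label{eq: X}
X=\bar V\cup_g\Sigma_{n-1}
\end{equation}
and denote by $\pi\colon\bar V\to X$ the quotient map. This is an irreducible
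complete variety, the disjoint union of the open set $V\setminus B$ and the
divisor $\Sigma_{n-1}$. For $V=\IA^n$, $u=x_1$ and $\psi=\mathrm{id}$ we recover
$X=\Sigma_n$.

We know very little about $\bar V\setminus V$. Nevertheless we can compute the
one number that matters. Let $\rho\colon\widetilde V\to\bar V$ be a resolution
which is an isomorphism over $u^{-1}(T)$ and on which $u$ extends to a morphism
$\widetilde u\colon\widetilde V\to\IP^1$.

\begin{lem}\label{lem: degree}
The divisor of $\widetilde u$ is supported on $\rho^{-1}(A)$, and
$(\pi\circ\rho)_*\divi(\widetilde u)=[\Sigma_{n-1}]$ as cycles.
\end{lem}

\begin{proof}
The first claim holds because $u$ is a unit on $V\setminus B$. It follows that
the cycle in question is $g_{n*}E$, where
$E=(\psi\circ\rho)_*\divi(\widetilde u)$ is supported on $D_n$.

Over $\IA^n$ the divisor of $\widetilde u$ is $B$ with multiplicity one, and $B$
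maps birationally to $F_0$. Hence $E=F_0+\sum_{i\geq1}e_iF_i$ for some integers
$e_i$. On the other hand $E$ is principal, being the divisor of the norm of $u$
\cite[Prop.~1.4]{fulton}. The classes of $F_1,\dots,F_n$ are a basis of
$\mathrm{Pic}(P^n)$ and $F_0$ is linearly equivalent to $F_1$, so $E=F_0-F_1$.
The result follows from \eqref{eq: degrees}.
\end{proof}

\subsection{The homotopy type}

\begin{prop}\label{prop: main}
Let $V$ be fibred in affine spaces. Then the irreducible complete variety $X$
defined in \eqref{eq: X} is homotopy equivalent to $V^+$.
\end{prop}

\begin{proof}
We argue by induction on $n=\dim V$. We know that $\Sigma_{n-1}\simeq S^{2n-2}$:
this is clear for $n=2$, and for $n>2$ it is the statement for $\IA^{n-1}$. As
$\Sigma_{n-1}$ is irreducible, its fundamental class generates
$H_{2n-2}(\Sigma_{n-1},\IZ)$.

Choose a closed half-line $\ell\subset\IC$ starting at $0$ such that
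$\ell\subset T$ and $\ell\setminus\{0\}$ contains no critical value of
$\widetilde u$. Only finitely many directions are excluded. Put
\[ R=u^{-1}(\ell)\subset V,\qquad C=(R\setminus B)\cup\Sigma_{n-1}\subset X. \]
The set $R\cong\ell\times\IC^{n-1}$ is closed in $V$. The set
$C=\pi(R\cup A)$ is compact and semialgebraic, and
$C\setminus\Sigma_{n-1}=R\setminus B$ is homeomorphic to $\IR^{2n-1}$.

We claim that $C$ is contractible. Let $c$ be the closure in $\widetilde V$ of
the oriented manifold $\widetilde u^{-1}(\ell\setminus\{0\})$, viewed as a
semialgebraic $(2n-1)$-chain. Near a general point of a component of
$\divi(\widetilde u)$ of multiplicity $m$ we have $\widetilde u=t^m$ for a local
coordinate $t$. There $c$ consists of $|m|$ half-spaces, which leave the component
if $m>0$ and arrive at it if $m<0$. Thus
\[\partial c=\pm\divi(\widetilde u).\]
The map $\pi\circ\rho$ sends $c$ into $C$, and it restricts to a homeomorphism
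over $C\setminus\Sigma_{n-1}$. So the image of $c$ generates
$H_{2n-1}(C,\Sigma_{n-1};\IZ)\cong\IZ$. By Lemma \ref{lem: degree} its boundary
is $\pm[\Sigma_{n-1}]$, and the claim follows from Lemma \ref{lem: cell}.

The subspace $R^+\subset V^+$ is contractible too: it is the one-point
compactification of a closed half-space, hence a disc. Both $(X,C)$ and
$(V^+,R^+)$ are CW pairs, and $X\setminus C=V\setminus R$. Therefore
\[ X\simeq X/C=(V\setminus R)^+=V^+/R^+\simeq V^+.\qedhere\]
\end{proof}

\section{The realisation problem}\label{section: realisation}

We can now prove the results stated in the Introduction. Theorem A is Corollary
\ref{cor: spheres}, and the two parts of Theorem B are Propositions
\ref{prop: betti} and \ref{prop: range}.

\subsection{Spheres and other manifolds}

\begin{cor}\label{cor: spheres}
For every $n\geq1$ the variety $\Sigma_n$ is homotopy equivalent to $S^{2n}$, and
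its normalisation is $(\IP^1)^n$.
\end{cor}

\begin{proof}
For $n\geq2$ apply Proposition \ref{prop: main} to $V=\IA^n$. The second claim
holds because $q_n$ is finite and birational.
\end{proof}

\begin{rem}
The vanishing of the intermediate homology is already visible on Chow groups.
Each $\Sigma_k\setminus\Sigma_{k-1}$ is open in $\IA^k$, so the localisation
sequence shows that $\mathrm{CH}_k(\Sigma_n)$ is generated by $[\Sigma_k]$. For
$0<k<n$ this cycle is the divisor of a rational function on $\Sigma_{k+1}$, by
Lemma \ref{lem: degree}. Hence every subvariety of $\Sigma_n$ of pure dimension
$k$ with $0<k<n$ is rationally equivalent to zero.
\end{rem}

\begin{cor}\label{cor: milnor}
Let $n\geq 2$, let $h(z_1,\dots,z_{n-1})$ be a weighted homogeneous polynomial
with an isolated critical point, and let $M$ be the compact Milnor fibre of
$uy+h$. Then $M/\partial M$ is homotopy equivalent to an irreducible complete
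variety of dimension $n$.
\end{cor}

\begin{proof}
The hypersurface $V=\{uy+h=1\}\subset\IA^{n+1}$ is diffeomorphic to the interior
of $M$ \cite[\S9]{milnor}, so $V^+=M/\partial M$. It is fibred in affine spaces
by $u$, since one can solve for $y$ when $u\neq0$.
\end{proof}

\begin{exam}
For $n=3$ and $h=z_1^2+z_2^{2k+1}$ the boundary of $M$ is $S^5$. Then
$M/\partial M$ is a closed $2$-connected $6$-manifold with $b_3=2k$, that is, the
connected sum of $k$ copies of $S^3\times S^3$ \cite{wall}.

For $n=5$ and $h=z_1^2+z_2^2+z_3^2+z_4^3$ the Milnor fibre is the plumbing of two
copies of the tangent disc bundle of $S^5$, and $M/\partial M$ is Kervaire's
manifold \cite{kervaire}. So there is a complete fivefold which has the homotopy
type of a closed topological manifold, but not of any closed smooth manifold.
\end{exam}

\subsection{Interlude: two restrictions}
Before turning to Theorem B we explain why our varieties have to be non-normal,
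and why one cannot prescribe the cohomology ring along with the Betti numbers.
Both facts are standard in nature.

\begin{prop}\label{prop: normal}
Let $X$ be an irreducible complete variety of dimension $n\geq 1$.
\begin{enumerate}
\item If $X$ is normal, then $b_{2n-2}(X)>0$.
\item If the ring $H^*(X,\IQ)$ satisfies Poincar\'e duality, then the odd Betti
numbers of $X$ are even.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho\colon\widetilde X\to X$ be a birational morphism from a smooth
projective variety.

(i) By normality, $\rho$ is an isomorphism over an open set $U\subset X$ whose
complement has codimension at least two. Suppose $b_{2n-2}(X)=0$ and let $H$ be an
ample divisor on $\widetilde X$. The image of $[H]$ in $H^{\BM}_{2n-2}(U,\IQ)$
comes from $X$, so it is zero. Hence $H$ is numerically equivalent to $-E$ for a
$\rho$-exceptional $\IQ$-divisor $E$. By the negativity lemma
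\cite[Lem.~3.39]{km} the divisor $E$ is effective, and then
$0<H^n=-E\cdot H^{n-1}\leq0$, which is absurd.

(ii) The map $\rho^*$ is injective in degree $2n$, hence in all degrees by duality.
It is a morphism of mixed Hodge structures \cite{deligne}, so $H^i(X,\IQ)$ is pure
of weight $i$.
\end{proof}

\subsection{Betti numbers}
Throughout this subsection homology has rational coefficients.

\begin{lem}\label{lem: affine betti}
Let $n\geq2$ and let $\beta_1,\dots,\beta_{2n-1}$ be non-negative integers. There
is a variety $V$ of dimension $n$, fibred in affine spaces, with
$\dim H_i^{\BM}(V)=\beta_i$ for $0<i<2n$.
\end{lem}

\begin{proof}
We first take care of the two highest degrees. Let $p(z)$ be a polynomial of
degree $\beta_{2n-2}+1$ with simple roots, and let $S\subset\IA^1\setminus\{0\}$
be a set of $\beta_{2n-1}$ points. Put
\[ V_0=\{(u,y,z)\in\IA^3\mid uy=p(z),\ u\notin S\}\times\IA^{n-2}. \]
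Over $T=\IA^1\setminus(S\cup\{0\})$ this is $T\times\IA^{n-1}$, while $u^{-1}(0)$
consists of $\beta_{2n-2}+1$ disjoint copies of $\IA^{n-1}$. Thus
$H_i^{\BM}(V_0)=0$ for $i<2n-2$ and there is an exact sequence
\[
0\to H^{\BM}_{2n-1}(V_0)\to H_1^{\BM}(T)\xrightarrow{\ \partial\ }
H^{\BM}_{2n-2}(u^{-1}(0))\to H^{\BM}_{2n-2}(V_0)\to0.
\]
A basis of $H_1^{\BM}(T)$ is given by half-lines starting at the points of
$S\cup\{0\}$. The one starting at $0$ is mapped by $\partial$ to
$\pm[u^{-1}(0)]$, and the others are mapped to zero. So $\partial$ has rank one,
and $\dim H_i^{\BM}(V_0)=\beta_i$ for $i=2n-2,\,2n-1$.

For each $i$ with $1\leq i\leq 2n-3$ we now choose $\beta_i$ fibres of $u$ over
$T$, all of them distinct. In each of these copies of $\IA^{n-1}$ we choose a closed
subvariety $A'$ and a finite surjective map $A'\to\IA^k$ as follows.
\begin{itemize}
\item If $i=2k+1$, so that $0\leq k\leq n-2$, then $A'$ is the union of two
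disjoint parallel $k$-planes, each mapped isomorphically to $\IA^k$.
\item If $i=2k$, so that $1\leq k\leq n-2$, then
$A'=\{st=1\}\times\IA^{k-1}\subset\IA^{k+1}\subset\IA^{n-1}$ and the map is
$(s,t,w)\mapsto(s+t,w)$.
\end{itemize}
In both cases $H_*^{\BM}(A')\to H_*^{\BM}(\IA^k)$ is surjective, and its kernel is
one-dimensional and lies in degree $i-1$.

Let $g\colon A\to W$ be the disjoint union of all these maps and let
$V=V_0\cup_gW$. This variety is affine and irreducible. The function $u$ is
constant on each $A'$, so it descends to $V$, and only finitely many of its fibres
have been changed. Hence $V$ is fibred in affine spaces. The homology of $A$ and
$W$ lies in degrees at most $2n-4$, and that of $V_0$ in degrees at least $2n-2$.
The claim now follows from \eqref{eq: MV}.
\end{proof}

\begin{prop}\label{prop: betti}
Part \textup{(i)} of Theorem B holds.
\end{prop}

\begin{proof}
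An irreducible complete variety has $b_0=b_{2n}=1$, and on a projective one the
powers of an ample class are non-zero. So the conditions are necessary. For $n=1$
they are sufficient, as one sees from a rational curve with $b_1$ nodes. Let
$n\geq2$.

In the complete case take $V$ as in Lemma \ref{lem: affine betti} with
$\beta_i=b_i$ and apply Proposition \ref{prop: main}.

In the projective case take $\beta_i=b_i-b_i(\IP^{n-1})\geq 0$. As in Section
\ref{ssec: construction}, a finite morphism $V\to\IA^n$ extends to a finite
morphism $\psi\colon\bar V\to\IP^n$ with $\psi^{-1}(\IA^n)=V$. Let
$g\colon\bar V\setminus V\to\IP^{n-1}$ be its restriction and put
$X=\bar V\cup_g\IP^{n-1}$. Then $\psi$ descends to a finite morphism $X\to\IP^n$
that restricts to the standard inclusion on $\IP^{n-1}$. Hence $X$ is projective
and $H_*(\IP^{n-1})\to H_*(X)$ is injective. Since $X\setminus\IP^{n-1}=V$, we get
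$b_i(X)=b_i(\IP^{n-1})+\beta_i=b_i$ for $0<i<2n$.
\end{proof}

\subsection{Homotopy types}
In low degrees $\Sigma_N$ is indistinguishable from an interval, so it can take
the place of the interval in a cubical complex. Fix $N\geq 1$, put
$\Sigma=\Sigma_N$, and choose a path $\gamma\colon[0,1]\to\Sigma$ with distinct
end points $a=\gamma(0)$ and $b=\gamma(1)$.

A face $\sigma$ of the cube $[0,1]^m$ is a product of factors $[0,1]$, $\{0\}$ and
$\{1\}$. Let $\Sigma(\sigma)\subset\Sigma^m$ be the corresponding product of
factors $\Sigma$, $\{a\}$ and $\{b\}$. For a union of faces $L$ put
$\Sigma(L)=\bigcup_{\sigma\subset L}\Sigma(\sigma)$. This is a complete variety
satisfying (AF), its formation commutes with unions and intersections, and
$\gamma^m$ restricts to a map $\gamma_L\colon L\to\Sigma(L)$.

Recall that a map is \emph{$d$-connected} if, for all base points, it is bijective
on $\pi_i$ for $i<d$ and surjective on $\pi_d$. We use the following gluing
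property \cite[Thm.~6.7.9]{tomdieck}: a map between two diagrams of the form
$W\leftarrow A\to Y$ which is $d$-connected on each of the three spaces induces a
$d$-connected map of double mapping cylinders.

\begin{lem}\label{lem: cubes}
The map $\gamma_L$ is $(2N-1)$-connected.
\end{lem}

\begin{proof}
We use induction on the number of faces of $L$, the empty case being trivial. If
$L$ is a single closed face, then $L$ is contractible and $\Sigma(L)$ is a power
of $\Sigma$, which is $(2N-1)$-connected by Corollary \ref{cor: spheres}.
Otherwise $L=L'\cup L''$ for two smaller unions of faces, and we apply the gluing
property to $L'\leftarrow L'\cap L''\to L''$.
\end{proof}

It remains to make $\Sigma(L)$ irreducible. For this we follow the idea of
\cite{simpson}: we unfold the complex, place it inside an irreducible variety, and
fold it back by a pinching.

\begin{prop}\label{prop: range}
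Part \textup{(ii)} of Theorem B holds.
\end{prop}

\begin{proof}
Choose $N$ with $2N-1>r$. Up to homotopy, $K$ is a simplicial complex with vertices
$1,\dots,m$. For non-empty simplices $\tau\subset\tau'$ of $K$ consider the face of
$[0,1]^m$ on which $x_i=1$ for $i\in\tau$ and $x_i=0$ for $i\notin\tau'$. These
faces form the usual cubical subdivision of $K$. So we may assume that $K$ is a
union of faces of a cube.

Since $K$ is connected, its maximal faces $\sigma_1,\dots,\sigma_s$ can be ordered
so that each $\sigma_j$ with $j>1$ shares a vertex $v_j$ with an earlier one. Put
$L_1=\sigma_1$. Inductively, choose a vertex $w_j$ of $L_{j-1}$ that is mapped to
$v_j$, and put
\[ L_j=(L_{j-1}\times\{v_j\})\cup(\{w_j\}\times\sigma_j)
\subset\sigma_1\times\dots\times\sigma_j. \]
This is a one-point union of $L_{j-1}$ and $\sigma_j$, so the inclusions
$\sigma_j\subset K$ define a map $L_j\to K$. We end up with a contractible union
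of faces $L=L_s$ of the cube $Q=\sigma_1\times\dots\times\sigma_s$ and a
surjection $L\to K$.

In the same way $\Sigma(L_j)$ is the union of $\Sigma(L_{j-1})$ and
$\Sigma(\sigma_j)$, whose scheme-theoretic intersection is a reduced point. Hence
the inclusions $\Sigma(\sigma_j)\subset\Sigma(K)$ define a finite surjective
morphism $g\colon\Sigma(L)\to\Sigma(K)$. The variety $\Sigma(Q)$ is a power of
$\Sigma$, so
\[ X=\Sigma(Q)\cup_g\Sigma(K) \]
is irreducible and complete. Consider the commutative diagram
\[
\begin{tikzcd}
K\dar[swap]{\gamma_K} & L\lar\rar[hookrightarrow]\dar{\gamma_L} & Q\dar{\gamma_Q}\\
\Sigma(K) & \Sigma(L)\lar[swap]{g}\rar[hookrightarrow] & \Sigma(Q).
\end{tikzcd}
\]
The double mapping cylinder of the first row is homotopy equivalent to $K$,
because $L$ and $Q$ are contractible. That of the second row is homotopy
equivalent to $X$ by Proposition \ref{prop: cylinder}. By Lemma \ref{lem: cubes}
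and the gluing property, the resulting map $K\to X$ is $(2N-1)$-connected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bd} G.~Barthel and A.~Dimca, \emph{On complex projective hypersurfaces
which are homology-$\IP_n$'s}, Singularities (Lille, 1991), London Math. Soc.
Lecture Note Ser. 201, Cambridge Univ. Press, 1994, 1--27.

\bibitem{be} A.~Bj\"orner and T.~Ekedahl, \emph{On the shape of Bruhat intervals},
Ann. of Math. (2) \textbf{170} (2009), 799--817.

\bibitem{brenton} L.~Brenton, \emph{Some examples of singular compact analytic
surfaces which are homotopy equivalent to the complex projective plane}, Topology
\textbf{16} (1977), 423--433.

\bibitem{deligne} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. Inst.
Hautes \'Etudes Sci. \textbf{44} (1974), 5--77.

\bibitem{tomdieck} T.~tom Dieck, \emph{Algebraic topology}, EMS Textbooks in
Mathematics, European Mathematical Society, 2008.

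\bibitem{eikelberg} M.~Eikelberg, \emph{The Picard group of a compact toric
variety}, Results Math. \textbf{22} (1992), 509--527.

\bibitem{ferrand} D.~Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc.
Math. France \textbf{131} (2003), 553--585.

\bibitem{fpr} M.~Franciosi, R.~Pardini and S.~Rollenske, \emph{Computing
invariants of semi-log-canonical surfaces}, Math. Z. \textbf{280} (2015),
1107--1123.

\bibitem{fulton} W.~Fulton, \emph{Intersection theory}, second edition, Springer,
1998.

\bibitem{james} I.~M.~James, \emph{Reduced product spaces}, Ann. of Math. (2)
\textbf{62} (1955), 170--197.

\bibitem{kapovich} M.~Kapovich, \emph{Dirichlet fundamental domains and topology
of projective varieties}, Invent. Math. \textbf{194} (2013), 631--672.

\bibitem{kk} M.~Kapovich and J.~Koll\'ar, \emph{Fundamental groups of links of
isolated singularities}, J. Amer. Math. Soc. \textbf{27} (2014), 929--952.

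\bibitem{kervaire} M.~Kervaire, \emph{A manifold which does not admit any
differentiable structure}, Comment. Math. Helv. \textbf{34} (1960), 257--270.

\bibitem{km} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Tracts in Mathematics 134, Cambridge Univ. Press, 1998.

\bibitem{lojasiewicz} S.~{\L}ojasiewicz, \emph{Triangulation of semi-analytic
sets}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964), 449--474.

\bibitem{milnor} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Annals
of Mathematics Studies 61, Princeton Univ. Press, 1968.

\bibitem{robson} R.~Robson, \emph{Embedding semi-algebraic spaces}, Math. Z.
\textbf{183} (1983), 365--370.

\bibitem{schroeer} S.~Schr\"oer, \emph{On non-projective normal surfaces},
Manuscripta Math. \textbf{100} (1999), 317--321.

\bibitem{simpson} C.~Simpson, \emph{Local systems on proper algebraic
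$V$-manifolds}, Pure Appl. Math. Q. \textbf{7} (2011), 1675--1759.

\bibitem{wall} C.~T.~C.~Wall, \emph{Classification problems in differential
topology V. On certain $6$-manifolds}, Invent. Math. \textbf{1} (1966), 355--374.

\end{thebibliography}

\end{document}
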